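\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\tu{\tilde u}
\def\fz{\mathfrak{z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[Failure of the large deviation principle]{Failure of the large deviation principle\\ for weakly interacting bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the mean-field evolution of a factorized bosonic state, upper and lower large deviation bounds are known to agree to second order at the mean. We show that in general they cannot be completed to a large deviation principle. There are a small, smooth and rapidly decaying pair potential, a smooth compactly supported initial orbital, and an open set of one-particle observables for which neither the rate function nor the limiting logarithmic moment generating function exists. This happens for a set of coupling constants of nearly full measure.
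\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $N$ bosons in $\bR^3$ start in a common orbital $\ph$, with $\|\ph\|_2=1$. In the mean-field regime their state at time $t$ is
\begin{equation}\label{eq:H}
\psi_{N,t}=e^{-itH_N}\ph^{\otimes N},\qquad H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac gN\sum_{i<j}v(x_i-x_j).
\end{equation}
Here $v$ is real and even, and $g\in[0,1]$ is a coupling constant. If $v^2\le C(1-\Delta)$ and $\ph\in H^1(\bR^3)$, the one-particle density matrix of $\psi_{N,t}$ converges to $|\ph_t\rangle\langle\ph_t|$ as $N\to\infty$, where
\begin{equation}
i\partial_t\ph_t=(-\Delta+g\,v*|\ph_t|^2)\ph_t,\qquad\ph_0=\ph
\end{equation}
(see e.g.\ \cite{KP,RoS}). We are concerned with exponentially unlikely deviations from this Hartree description.

\subsection{Main results}
Let $O$ be a bounded self-adjoint operator on $L^2(\bR^3)$, and let $O^{(j)}$ be its copy acting on particle $j$. The spectral measure in the state $\psi_{N,t}$ turns
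\[
O_{N,t}=\frac1N\sum_{j=1}^N\big(O^{(j)}-\langle\ph_t,O\ph_t\rangle\big)
\]
into a random variable. It obeys a central limit theorem, with a variance $\alpha_t^2$ given by Bogoliubov theory \cite{BKS}. Large deviations are described by
\begin{equation}
J_{N,t}(x)=N^{-1}\log\bP_{\psi_{N,t}}[O_{N,t}>x],\qquad
\Lambda_{N,t}(\lambda)=N^{-1}\log\bE_{\psi_{N,t}}e^{\lambda NO_{N,t}} .
\end{equation}
Kirkpatrick, Rademacher and Schlein \cite{KRS} bounded these quantities from above for $v\in L^1\cap L^\infty$. Rademacher and Seiringer \cite{RS} treated all $v$ with $v^2\le C(1-\Delta)$ and added a lower bound. If $\ph\in H^4$ and $(1-\Delta)O(1-\Delta)^{-1}$ is bounded, they obtain for small $x>0$
\begin{equation}\label{eq:RS}
-\frac{x^2}{2\alpha_t^2}-Cx^{5/2}\le\liminf_{N\to\infty}J_{N,t}(x)\le\limsup_{N\to\infty}J_{N,t}(x)\le-\frac{x^2}{2\alpha_t^2}+Cx^3 .
\end{equation}
Later work gave similar estimates for ground states \cite{R}, and exponential moment bounds for the number of excitations along the dynamics \cite{GRD}.

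The bounds \eqref{eq:RS} identify the rate function to second order, provided that $J_{N,t}$ has a limit. At $t=0$ the large deviation principle holds by Cram\'er's theorem. The natural completion of \eqref{eq:RS} would be a large deviation principle for $t>0$ under the same assumptions. We show that this statement is false.

\begin{theorem}\label{thm:1}
Let $t>0$, $0<\delta<1$, and let $r\ge1$ be an integer. There exist
\begin{itemize}
\item a real even $v\in C^\infty(\bR^3)$ with $\|v\|_\infty\le\delta$, whose derivatives of order less than $r$ decay faster than any power,
\item a normalized $\ph\in C_c^\infty(\bR^3)$ and a rank-one projection $O_*$ onto a Schwartz function,
\item a number $\delta'>0$ and a set $G\subset[0,1]$ of measure at least $1-\delta$,
\end{itemize}
with the following property. For every $g\in G$ and every self-adjoint $O$ with $\|O-O_*\|\le\delta'$, there is an interval $I\subset(0,\infty)$ of positive length such that
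\begin{equation}
\liminf_{N\to\infty}J_{N,t}(x)<\limsup_{N\to\infty}J_{N,t}(x)\qquad\text{for all }x\in I .
\end{equation}
In particular, $O_{N,t}$ satisfies no large deviation principle with speed $N$.
\end{theorem}

The data $v,\ph,O_*$ satisfy the assumptions of both \cite{KRS} and \cite{RS}. The set of observables is open and $G$ has positive measure, so the failure is caused neither by a vanishing variance nor by an exceptional coupling. The potential, however, is specially constructed. We do not decide whether the principle can fail for the Coulomb potential or for a Schwartz potential, and we make no claim about arbitrarily small $x$.

Theorem~\ref{thm:1} is deduced in Section~\ref{sec:2} from the following statement on the moment generating function, which is proved in Section~\ref{sec:3}.

\begin{theorem}\label{thm:2}
The data in Theorem~\ref{thm:1} can be chosen, together with some $\lambda>0$, so that for all $g\in G$ and $\|O-O_*\|\le\delta'$
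\begin{equation}
\limsup_{N\to\infty}\Lambda_{N,t}(\lambda)\ge\liminf_{N\to\infty}\Lambda_{N,t}(\lambda)+2 .
\end{equation}
\end{theorem}

The proof combines three effects. First, if $\ph$ has compact support and $v$ is dilation analytic, it is very unlikely that many particles gain pseudo-conformal energy. Second, for a suitable potential $v_0$, a single interaction of frequency of order $N$ overcomes this obstruction, because a binary cascade of resonant collisions spreads its energy over order $N$ particles. Third, a potential that oscillates rapidly in an angular variable produces such an interaction at second order. This changes the exponential rate at one prescribed $N$. As $N\to\infty$, the same potential is controlled by the kinetic energy, and the obstruction returns. Adding infinitely many such potentials to $v_0$ makes the rate oscillate.

Several of the tools are borrowed: the pseudo-conformal transformation \cite{GV}, dilation analyticity \cite{BC}, exponential weights \cite{CT}, a symmetrization argument from \cite{KP}, and the forest formula \cite{AR,BK}. Resonant rectangles were used to build energy cascades in \cite{CKSTT}. Summing tree amplitudes by a complex classical solution is familiar from multiparticle production \cite{B}.

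\section{Proof of Theorem \ref{thm:1}}\label{sec:2}

\begin{proof}
Write $\Lambda^\pm$ and $J^\pm(x)$ for the upper and lower limits of $\Lambda_{N,t}(\lambda)$ and $J_{N,t}(x)$. Since $\bE_{\psi_{N,t}}O_{N,t}\to0$, Jensen's inequality gives $\Lambda^-\ge0$. Chebyshev's inequality gives $J^-(x)\le\Lambda^--\lambda x$.

Dividing the bounded range of $O_{N,t}$ into short intervals, we find $\Lambda^+\le\sup_x(\lambda x+J^+(x))$. By Theorem~\ref{thm:2} there is thus an $x_0$ with $\lambda x_0+J^+(x_0)>\Lambda^-+1$. As $J^+\le0$, we have $x_0>1/\lambda$. For $x\in I=[x_0-1/\lambda,x_0]$,
\[
J^+(x)\ge J^+(x_0)>\Lambda^--\lambda x\ge J^-(x).
\]
A large deviation principle with rate function $\mathcal I$ would give $J^+=J^-$ at every continuity point of the monotone function $x\mapsto\inf_{y\ge x}\mathcal I(y)$. It therefore cannot hold.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:3}

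Our potential can be made arbitrarily small, so by scaling we may take $t=1$. We put $\eps=1/(100r)$. We then choose $\beta>0$ small, $\omega$ large and $M$ large, in this order, and set
\[
K=\beta\omega .
\]
Unless stated otherwise, $C$ and $c$ depend at most on $\eps$. By $o(1)$ we mean a quantity that is as small as we wish once $\omega$ and then $M$ are large, uniformly in the indices $\ell,k,L$ below.

\subsection{Construction and properties of $v_0$, $w_L$ and $\ph$}

Let $p=-i\nabla$. We use the canonical variables $X=2p$ and $P=-x/2$, and represent states as functions of $X$. With $\tau=-1/s$ we have $x+2sp=s(X+2\tau P)$. Put $H_0=\sum_jP_j^2$. Comparing the two interaction pictures, we see that $\Psi(\tau)=e^{-i\tau H_0}e^{-is\sum_j\Delta_j}\psi_{N,s}$ solves
\begin{equation}\label{eq:lens}
i\partial_\tau\Psi=\Big(H_0+\sum_{i<j}g_{ij}V(\tau,X_i-X_j)\Big)\Psi,\qquad \lim_{\tau\to-\infty}e^{i\tau H_0}\Psi(\tau)=\ph^{\otimes N},
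\end{equation}
on $(-\infty,-1]$, with $g_{ij}=g/N$ and
\begin{equation}\label{eq:V}
V(\tau,X)=V[v](\tau,X):=\tau^{-2}v(-X/\tau).
\end{equation}
We shall also allow complex couplings $g_{ij}=g_{ji}$. The solution is always given by the convergent Dyson series.

For each \emph{level} $\ell\ge0$ let
\begin{equation}
\nu_\ell=2^\ell\omega,\qquad\kappa_\ell=2^{\ell/2}\omega,\qquad\mu_\ell=e^{-2\beta^2\kappa_\ell},\qquad M_\ell=2^{10\ell}M .
\end{equation}
A quantity is \emph{$\ell$-negligible} if it is $O(\exp(-cM_\ell^{1/8}))$, with constants that may depend on $\beta$ and $\omega$. It is then at most $\pi_\ell=\exp(-2^\ell M^{1/10})$.

\subsubsection*{Sites and edges}
Identify the horizontal plane $e_3^\perp$ with $\mathbb C$, and put $Q_{\ell,j}=\sqrt\omega\,(1+i)^\ell i^j$ for $j\in\mathbb Z_4$. Then
\begin{equation}\label{eq:res}
|Q_{\ell,j}|^2=\nu_\ell,\qquad Q_{\ell,j}\perp Q_{\ell,j+1},\qquad Q_{\ell,j}+Q_{\ell,j+1}=Q_{\ell+1,j}.
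\end{equation}
With $t_\ell=1+2^{-\ell}/10$, the \emph{sites} of level $\ell$ are the five points
\[
a_\ell=M_\ell^{20}e_3,\qquad b_{\ell,j}=M_\ell^{20}\big(2e_3+t_\ell\,\nu_\ell^{-1/2}Q_{\ell,j+1}\big).
\]
The \emph{edges} of level $\ell$ are the pairs $\{a_\ell,b_{\ell,j}\}$, which form \emph{stage} $2\ell$, and the pairs $\{b_{\ell,j},a_{\ell+1}\}$, which form stage $2\ell+1$. In each pair we call the first site the lower end and the second the upper end. Both edges containing $b_{\ell,j}$ carry the vector $Q_e=Q_{\ell,j}$. It is orthogonal to their two ends.

The ratio of horizontal to vertical length of an edge is $t_\ell$ or $t_\ell/(2^{200}-2)$. For any other pair of distinct sites it lies in $[0,2^{-399}]\cup[0.4,0.6]\cup\{\infty\}$. Hence the line of an edge of level $\ell$ makes an angle at least $4c_02^{-\ell}$ with the line of every other pair, where $c_0>0$ is a small absolute constant.

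\subsubsection*{The orbitals}
Fix a real radial $\ph_*$ with $\|\ph_*\|_2=1$, whose Fourier transform is of Gevrey class $2$ and supported in the unit ball. For a site $a$ of level $\ell$ put $\ph_a(X)=M_\ell^{-3/2}\ph_*((X-a)/M_\ell)$ and $A_a=A_\ell=A\exp(-2^{\ell/2})$. Define
\begin{equation}
\ph=\sum_aA_a\ph_a,\qquad\chi=\frac12\sum_je^{iQ_{0,j}\cdot X}\ph_{a_0},\qquad O_*=|e^{i\Delta}\chi\rangle\langle e^{i\Delta}\chi| ,
\end{equation}
where $A\asymp1$ normalizes $\ph$. The function $\ph$ decays rapidly in $X$ and is supported in $|P|\le1/M$. It therefore belongs to $C_c^\infty$ in the original variable. The function $\chi$ is real, normalized and orthogonal to $\ph$.

\subsubsection*{The potential $v_0$}
Let $e$ be an edge of level $\ell$ and stage $k$, with length $D_e\asymp M_\ell^{20}$ and unit direction $\mathbf e$ from its lower to its upper end. Let $0\le\cC_e\le1$ be even, homogeneous of degree zero and symmetric about $\bR\mathbf e$. We require that it equals $1$ within angle $c_02^{-\ell}$ of this line, that it vanishes beyond twice this angle, and that $|\partial^\alpha\cC_e(x)|\le C(C2^\ell/|x|)^{|\alpha|}\alpha!^2$. Set
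\[
f_\kappa(z)=e^{-\kappa(z+1/z-2)},\qquad\vartheta_e(x)=\frac{Q_e\cdot x}{|Q_e|\,\mathbf e\cdot x},\qquad T_k=1+3\eps-\frac\eps{k+1},
\]
and
\begin{equation}\label{eq:v0}
v_e=\cC_e\,f_{\kappa_\ell}\Big(\frac{T_k|\mathbf e\cdot x|}{D_e}\Big)\cos\big(D_e|Q_e|\vartheta_e\big),\qquad v_0=\sum_e\mu_{\ell(e)}v_e .
\end{equation}
We write $V_e=V[v_e]$ and $V_0=V[v_0]$. Dilations act only on the argument $z$ of $f_{\kappa_\ell}$. This defines $v_e(e^{i\theta}x)$, and hence $V_e(\tau)$ for complex $\tau$, by analytic continuation. The functions $v_0,\ph,\chi$ are invariant under the eight symmetries of the square acting in the horizontal plane.

Sites and edges of a level $m$ with $2^m\le M_\ell^{1/4}$ are called \emph{$\ell$-relevant}. They satisfy $M_m\le M_\ell^4$. The sum of $A_m+e^{-\beta^2\kappa_m}$ over all other levels is $\ell$-negligible.

\begin{lemma}\label{lem:v}
{\rm(i)} $v_0$ is a real even Schwartz function, and
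\[
\sum_\alpha\frac{\|\partial^\alpha v_0\|_\infty}{\alpha!^4}+\sup_{|\theta|\le\beta}\|v_0(e^{i\theta}\cdot)\|_\infty=o(1).
\]

{\rm(ii)} Let $a\ne b$ be sites, one of them of level at least $\ell$, and let $e\ne\{a,b\}$ be an $\ell$-relevant edge. Then $V_e(\tau,X-Y)=0$ for $|X-a|,|Y-b|\le2M_\ell^6$.

{\rm(iii)} Let $e=\{a,b\}$ have level $\ell$ and stage $k$, and put $h_k(\tau)=\tau^{-2}f_{\kappa_\ell}(T_k/|\tau|)$ for $\tau\le-1$. There is a function $V^{ab}(\tau,\cdot)$, vanishing for $|\tau|>M_\ell$, whose Fourier support lies within distance $M_\ell^{-2}$ of $\pm Q_e$ and which satisfies $\|V^{ab}(\tau)\|_\infty\le Ch_k(\tau)$. For $|X-a|,|Y-b|\le M_\ell^7$, the difference $\tau^2(V_e-V^{ab})(\tau,X-Y)$ is $\ell$-negligible, and
\begin{equation}\label{eq:plane}
V^{ab}(\tau,X-Y)=h_k(\tau)\big(\cos Q_e\cdot(X-Y)+o(1)\big)\qquad(|\tau|\le M_\ell).
\end{equation}
\end{lemma}

\begin{proof}
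(i) The product of the last two factors of $v_e$ is holomorphic in a ball of radius $c\min(z,1)/|Q_e|$ about each point of the cone. It is bounded there by $Ce^{-z-1/z}$. Cauchy's estimates and the bounds on $\cC_e$ give
\[
|\partial^\alpha v_e|\le C(C\sqrt{\nu_\ell})^{|\alpha|}\alpha!^3e^{-z}.
\]
Thus $v_0$ is Schwartz, and the sum over $\alpha$ is at most $C\sum_\ell\mu_\ell e^{C\sqrt{\nu_\ell}}=o(1)$. For the second term use $|f_\kappa(z)|\le e^{\beta^2\kappa}$ for $|\arg z|\le\beta$.

(ii) Since $|a-b|\ge M_\ell^{20}/2$, the angle between $X-Y$ and $a-b$ is $O(M_\ell^{-14})$. Hence $\cC_e(X-Y)=0$.

(iii) For $|\tau|>M_\ell$ the factor $f_{\kappa_\ell}$ is negligible in the stated region. For $|\tau|\le M_\ell$ write
\[
V_e(\tau,a-b+X')=\tfrac12h_k(\tau)\sum_\pm e^{\pm iQ_e\cdot X'}\mathcal G_\pm(\tau,X').
\]
By \eqref{eq:v0}, $\mathcal G_\pm$ is holomorphic and equal to $1+o(1)$ for complex $|X'|\le M_\ell^8$. Multiply it by a radial Gevrey-$2$ cutoff on the scale $M_\ell^7$, equal to $1$ for $|X'|\le2M_\ell^7$. Then remove the frequencies above $M_\ell^{-2}$ by a smooth radial multiplier. The part removed is negligible.
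\end{proof}

\subsubsection*{The perturbations $w_L$}
For a level $L$ we always write $n=2^{L+1}$, so that $2\beta\nu_L=Kn$. Let $e=\{a_L,b_{L,0}\}$, $T_*=1+4\eps$ and $z=T_*|\mathbf e\cdot x|/D_e$. Define
\begin{equation}
\Theta_L=\cC_e\,f_{\nu_L}(z)\exp\Big(\frac{i\nu_LT_*}{z}+\frac i2D_e|Q_e|\vartheta_e\Big).
\end{equation}
Let $U_L$ be one of the functions $\Re\Theta_L$, $\Im\Theta_L$, $\Re\Theta_L+\Im\Theta_L$. The choice is made in Lemma~\ref{lem:response}. Put
\begin{equation}\label{eq:w}
w_L=\Omega^{-r}U_L\,|\nabla\vartheta_e|\cos(\Omega\vartheta_e),\qquad\text{where}\quad\Omega^{r+2-3\eps}=e^{(1+5\eps)\beta\nu_L}.
\end{equation}
This is a real even Schwartz function. Our choice of $\eps$ gives
\begin{equation}\label{eq:Omega}
\Omega^{2r+2}\le e^{(1-10\eps)Kn},\qquad\Omega\ge e^{3\eps Kn}.
\end{equation}
The maximum over $z>0$ of $2-(z+1/z)\cos\theta+T_*|\sin\theta|/z$ is $T_*|\theta|+O(\theta^2)$. Consequently, for $|\theta|\le\beta$ and all $\alpha,m$,
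\begin{equation}\label{eq:U}
|\partial_x^\alpha U_L(e^{i\theta}x)|\le n^{C}e^{(1+5\eps)\nu_L|\theta|}\,(|x|+|x|^{-1})^{-m},
\end{equation}
where $C$ may depend on everything except $L$, $\theta$ and $x$.

It follows that $\langle x\rangle^m\partial^\alpha w_L\to0$ uniformly as $L\to\infty$, for $|\alpha|<r$ and all $m$. On a fixed ball we have $f_{\nu_L}(z)\le e^{-c\nu_LD_e/|x|}$ for large $L$, which beats every power of $\Omega/|x|$. So $w_L\to0$ also in $C^\infty_{\rm loc}$.

\subsection{A cascade of excitations}

For complex $\zeta$ and $\fz$, put $\xi=\ph+2A_0\zeta\chi$. We consider the forward-backward Hartree system
\begin{equation}\label{eq:fb}
\begin{gathered}
i\partial_\tau u=(P^2+\sigma)u,\qquad-i\partial_\tau\tu=(P^2+\sigma)\tu,\qquad\sigma=V_0(\tau)*\rho,\qquad\rho=\fz\,\tu u,\\
\lim_{\tau\to-\infty}e^{i\tau P^2}u(\tau)=\ph,\qquad\tu(-1)=e^{-iP^2}\xi .
\end{gathered}
\end{equation}
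Let $|\zeta|\le1$ and $|\fz|\le3$. Since $\int\|V_0\|_\infty d\tau=o(1)$, the system is a contraction for $\rho$ in a fixed ball of $L^\infty_\tau L^1_X$. Its solution is holomorphic in $(\fz,\zeta)$ and has the symmetries of the square. The function
\begin{equation}\label{eq:T}
\cT_L(\fz,\zeta)=\frac12\int_{-\infty}^{-1}d\tau\iint\rho(\tau,X)\,V[\Theta_L^2](\tau,X-Y)\,\rho(\tau,Y)\,dXdY
\end{equation}
is therefore holomorphic and bounded by $C$.

\begin{lemma}\label{lem:cascade}
For $e^{-K}\le|\zeta|\le1$ and all $L$,
\[
e^{-C\beta Kn}|\zeta|^n\le|\cT_L(1,\zeta)|\le|\zeta|^n .
\]
\end{lemma}

\begin{proof}
Let $\fz=1$. Write $u=\sum_aA_au_a$ and $\tu=\sum_aA_a\tu_a$, where $u_a$ and $\tu_a$ solve the linear equations in \eqref{eq:fb} with $\ph_a$ in place of $\ph$ and $\xi$. For $\tu_{a_0}$ the datum is $\ph_{a_0}+2\zeta\chi$.

\emph{Step 1: Localization.}
Let $a$ have level $\ell$ and fix $\tau$. Consider the norm $\sum_\alpha\|\mathsf Y^\alpha f\|_2/\alpha!^4$, where $\mathsf Y=(X+2\tau P-a)/(M_\ell|\tau|)$. The data have bounded norm. In the interaction picture the generator at time $\tau'$ is $\sigma(\tau',X+2\tau'P)$. A commutator with a component of $\mathsf Y$ differentiates $\sigma$ and produces a factor at most $|\tau'|$. By Leibniz' rule, \eqref{eq:V} and Lemma~\ref{lem:v}(i), the generator is bounded by $C\tau'^{-2}$ in this norm. Thus, for $R\ge1$,
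\begin{equation}\label{eq:loc}
\big\|1_{\{|X-a|\ge RM_\ell|\tau|\}}\big(|u_a(\tau)|+|\tu_a(\tau)|\big)\big\|_2\le Ce^{-cR^{1/4}} .
\end{equation}
In particular, up to $\ell$-negligible errors, $u_b$ and $\tu_b$ live within distance $M_\ell^5|\tau|$ of $b$, for every $\ell$-relevant site $b$.

The same argument applies on $\tau'\le-M_\ell$ with $\mathsf Y=M_\ell P$. It shows that the part of $u_a(-M_\ell)$ with $|P|>M_\ell^{-1/2}$ is $\ell$-negligible. Moreover, $u_a$ differs from the free solution by $o(1)$ in $L^2$.

\emph{Step 2: Reduction to a local problem.}
For an edge $\{a,b\}$ of level $m$, let
\[
\sigma_{ab}=\mu_mA_b^2\,V^{ab}*(\tu_bu_b)
\]
be the field exerted by $b$ on $a$. Let $a$ have level $\ell$. We claim that, for $|\tau|\le M_\ell$ and $|X-a|\le M_\ell^6$,
\begin{equation}\label{eq:local}
\sigma=A_a^2\,V_0*(\tu_au_a)+\sum_{b:\,\{a,b\}\text{ is an edge}}\sigma_{ab}
\end{equation}
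up to an $\ell$-negligible error. To see this, expand $\rho=\sum A_bA_{b'}\tu_bu_{b'}$, discard irrelevant sites and edges, and localize by Step~1. If exactly one of $b,b'$ equals $a$, the two localization balls are disjoint. If neither does, Lemma~\ref{lem:v}(ii) shows that $V_e$ contributes only when $e=\{a,b\}=\{a,b'\}$. Lemma~\ref{lem:v}(iii) now gives \eqref{eq:local}.

Use \eqref{eq:local} in the equations for $u_a,\tu_a$ on $[-M_\ell,-1]$, and restrict $u_a(-M_\ell)$ to $|P|\le M_\ell^{-1/2}$. This gives a system of the form \eqref{eq:fb} with an additional external field $\sum_b\sigma_{ab}$, which we regard as given. The norm $S$ of this field in $L^1_\tau L^\infty_X$ is $o(1)$. By contraction, the density of the new system differs negligibly from $\tu_au_a$, and it is a convergent power series in the external field and in $V_0$.

Each factor $V_0$ contributes $o(1)$, so we may omit the terms with more than $M_\ell^{1/4}$ such factors. The remaining terms contain at most $2M_\ell^{1/4}+2$ copies of the data. They are formed by products, convolutions and free evolutions, under which Fourier supports add. Up to a negligible error we therefore have $\tu_au_a=\sum_{d\ge0}\rho^{(d)}$, where $\rho^{(d)}$ has degree $d$ in the external field, and:
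\begin{itemize}
\item $\|\rho^{(d)}\|_1\le C(CS)^d$, and omitting $V_0$ changes $\rho^{(d)}$ by $o(1)(CS)^d$;
\item the Fourier support of $\rho^{(0)}$ lies in the unit ball, and that of $\rho^{(1)}$ lies within distance $1$ of the Fourier support of the field.
\end{itemize}
For $a=a_0$ the support statement concerns the part independent of $\zeta$.

\emph{Step 3: Upper bounds.}
From now on let $e=\{a,b\}$ be an edge of stage $k$ and level $\ell=\lfloor k/2\rfloor$, with upper end $a$. Put
\[
S_k=\int\|\sigma_{ab}\|_\infty d\tau,\qquad S_k'=\int\|\sigma_{ba}\|_\infty d\tau,\qquad\gamma_k=\mu_\ell A_\ell^2\int h_k\,d\tau\asymp\mu_\ell A_\ell^2\kappa_\ell^{-1/2}.
\]
By symmetry these numbers depend only on $k$. Let $d_k=2$ for even $k$ and $d_k=1$ for odd $k$, and set $S_{-1}^2=|\zeta|$. We write $\equiv$ for equality up to a function whose Fourier transform vanishes within distance $1$ of the four vectors $Q_{\ell,j}$. Convolution with $V^{ab}$ or $V^{ba}$ annihilates such functions.

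The field of stage $k-1$ has to act at least $d_k$ times on $b$ to reach the momentum $Q_e$. By Step~2, for $|\tau|\le M_\ell$ and in $L^1$,
\begin{equation}\label{eq:crude}
\tu_bu_b\equiv O(S_{k-1}^{d_k}+S_k'+\pi_\ell),\qquad\tu_au_a\equiv O(S_k+S_{k+1}'+\pi_\ell).
\end{equation}
Hence $S_k\le C\gamma_k(S_{k-1}^{d_k}+S_k'+\pi_\ell)$ and $S_k'\le C\gamma_k(S_k+S'_{k+1}+\pi_\ell)$. We have $\gamma_m\le C\gamma_k=o(1)$ for $m\ge k$. Taking the supremum over these stages and absorbing, we get
\begin{equation}\label{eq:S}
\sup_{m\ge k}(S_m+S_m')\le C\gamma_k(S_{k-1}^{d_k}+\pi_\ell).
\end{equation}

\emph{Step 4: The recursion.}
Define
\[
Z_k=\int e^{-i\nu_\ell\tau}\sigma_{ab}(\tau,a)\,d\tau,\qquad I_k=\Big\{\tau:|\tau+T_k|\le\frac{\eps}{4(k+2)^2}\Big\},
\]
and set $Z_{-1}^2=-\zeta$ and $I_{-1}=\{-1\}$. The interval $I_k$ lies to the left of $I_{k-1}$. It carries all but a fraction $o(1)$ of $\int h_k$.

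Write $\sigma_{ab}=\sum_\pm e^{\pm iQ_e\cdot X}m_\pm$. Bernstein's inequality gives $|\nabla m_\pm|\le CM_\ell^{-2}\|\sigma_{ab}\|_\infty$. Reflection in $Q_e^\perp$ gives $m_+(a)=m_-(a)$. Since $Q_e\cdot a=0$, we obtain in $L^2$
\begin{equation}\label{eq:freeze}
\sigma_{ab}(\tau)\ph_a=\sigma_{ab}(\tau,a)\cos(Q_e\cdot X)\,\ph_a+o(\|\sigma_{ab}(\tau)\|_\infty).
\end{equation}
Also $e^{i\tau P^2}e^{iq\cdot X}\ph_a=e^{i\tau q^2}e^{iq\cdot X}\ph_a+o(1)$ for $|\tau|\le2$ and $|q|\le2\sqrt{\nu_\ell}$, and likewise for $\ph_b$.

We show by induction on $k$ that, with a fixed constant $C_1$,
\begin{equation}\label{eq:ind}
\frac13\le\frac{|Z_k|}{\gamma_k|Z_{k-1}|^{d_k}}\le2,\qquad S_k\le C_1|Z_k|,\qquad\int_{\tau\notin I_k}\|\sigma_{ab}\|_\infty d\tau=o(|Z_k|).
\end{equation}
Assume this for the stages below $k$. We have $e^{-3\beta^2\kappa_\ell}\le\gamma_k=o(1)$ and $\sum_\ell2^{-\ell}\kappa_\ell\le C\omega$. Iterating the first bound therefore gives
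\begin{equation}\label{eq:size}
e^{-C\beta K2^\ell}|\zeta|^{2^\ell}\le|Z_{k-1}|^{d_k}\le|\zeta|^{2^\ell}.
\end{equation}
Thus $\pi_\ell=o(|Z_{k-1}|^{d_k})$, and by \eqref{eq:S} the same holds for $S_k'$. We claim that for $-2\le\tau\le\min I_{k-1}$, in $L^1$,
\begin{equation}\label{eq:main}
\tu_bu_b\equiv o(|Z_{k-1}|^{d_k})+e^{i\nu_\ell\tau}\ph_b^2\times
\begin{cases}-Z_{k-1}^2\sum_je^{iQ_{\ell,j}\cdot X},&k\text{ even},\\[2pt]-iZ_{k-1}\cos(Q_e\cdot X),&k\text{ odd}.\end{cases}
\end{equation}

For $k=0$ the main term is the free contribution of $2\zeta\chi$. Let $k\ge1$. By Step~2 we need only the term of degree $d_k$ in the field $\sigma'$ exerted on $b$ through stage $k-1$, and we may omit $V_0$. By the last bound in \eqref{eq:ind}, the part of $\sigma'$ before time $\tau$ contributes only to the error. So $\sigma'$ acts on $\tu_b$ alone, through the Duhamel term
\[
-i\int_\tau^{-1}e^{i(\tau-\tau')P^2}\sigma'(\tau')\tu_b(\tau')\,d\tau' .
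\]
For odd $k$, one application together with \eqref{eq:freeze} gives \eqref{eq:main}. For even $k$, the four edges give the field $c(\tau')\sum_je^{iQ_{\ell-1,j}\cdot X}$, with $\int e^{-i\nu_{\ell-1}\tau'}c(\tau')d\tau'=Z_{k-1}$. We apply it twice. The resulting momenta $0$ and $2Q_{\ell-1,j}$ give terms $\equiv0$. By \eqref{eq:res}, the momentum $Q_{\ell,j}$ arises in two time orders, and its coefficient is
\[
-2e^{i\nu_\ell\tau}\int_{\tau<\tau_1<\tau_2<-1}e^{-i\nu_{\ell-1}(\tau_1+\tau_2)}c(\tau_1)c(\tau_2)\,d\tau_1d\tau_2=-e^{i\nu_\ell\tau}Z_{k-1}^2(1+o(1)).
\]
This proves \eqref{eq:main}.

Now insert \eqref{eq:main} into the definition of $\sigma_{ab}$ for $\tau\in I_k$, and use \eqref{eq:crude} for $\tau\notin I_k$. The second region contributes $o(\gamma_k|Z_{k-1}|^{d_k})$ to $S_k$. The first contributes at most $C\gamma_k|Z_{k-1}|^{d_k}$, with $C$ independent of $C_1$. By \eqref{eq:plane}, the ratio in \eqref{eq:ind} is $1+o(1)$ for even $k$ and $\frac12+o(1)$ for odd $k$. This closes the induction. The errors do not accumulate, since $Z_k$ is defined by the exact solution, and the last bound in \eqref{eq:ind} was obtained from $S_{k-1}\le C_1|Z_{k-1}|$ and not from its own predecessor.

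\emph{Step 5: Evaluation of $\cT_L$.}
In \eqref{eq:T}, keep the $L$-relevant sites and localize each factor within distance $M_L^5|\tau|$ of its site. If $|X-Y|\le M_L^{10}|\tau|$, the factor $f_{\nu_L}$ is negligible. Otherwise $X-Y$ makes an angle $O(M_L^{-5})$ with the line through the corresponding sites. The cutoff $\cC_e$ then leaves only the product of $\tu_{a_L}u_{a_L}$ and $\tu_{b_{L,0}}u_{b_{L,0}}$. For this pair, the times $|\tau|>M_L$ contribute negligibly.

The proof of Lemma~\ref{lem:v}(iii) applies to $\Theta_L^2$. For $X$ near $b_{L,0}$ and $Y$ near $a_L$, the right side of \eqref{eq:plane} becomes
\[
h_*(\tau)\big(e^{-2i\nu_L\tau}e^{iQ_e\cdot(X-Y)}+o(1)\big),\qquad h_*(\tau)=\tau^{-2}f_{2\nu_L}(T_*/|\tau|).
\]
The function $h_*$ concentrates at $-T_*$, to the left of all $I_k$, and $\int h_*\asymp\nu_L^{-1/2}$. Near $-T_*$ we use \eqref{eq:main} with $k=2L$ and $k=2L+1$. Elsewhere we use \eqref{eq:crude}. The time oscillations cancel, and
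\[
|\cT_L(1,\zeta)|=\big(\tfrac12+o(1)\big)A_L^4\,|Z_{2L-1}^2Z_{2L}|\int h_*\,d\tau .
\]
The lemma follows from \eqref{eq:size}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

We return to the many-body problem and proceed in three steps. The first is an upper bound, whose exponential rate is not affected by finitely many of the $w_L$. Fix a smooth function $E(P)$ with
\[
0\le E\le\min\{\omega,(1-\eps)P^2\},\qquad E=(1-2\eps)\omega\quad\text{for }|P|\ge\sqrt\omega-1 .
\]
Then $\chi$ is an eigenvector of $E(P)$ with eigenvalue $(1-2\eps)\omega$.

\begin{lemma}\label{lem:upper}
{\rm(a)} Let $\Psi$ solve \eqref{eq:lens} with $v=v_0$ and complex couplings satisfying $\max_i\sum_{j\ne i}|g_{ij}|\le3$. Then, for all $N$,
\[
\big\|e^{\beta\sum_jE(P_j)}\Psi(-1)\big\|\le C^N .
\]
{\rm(b)} There is a sequence $(L_k^*)$ with the following property. Let $v=v_0+\sum_k\eta_kw_{L_k}$ be a finite sum with $0\le\eta_k\le1$ and $L_k\ge L_k^*$, and let $g_{ij}=g/N$ with $g\in[0,1]$. Then the same norm is at most $C_vC^N$, where $C_v$ is independent of $N$ and $g$.
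\end{lemma}

\begin{proof}
We first deform the time axis. For $s\le-1$ let
\[
y(s)=\frac{|s|-1}{\eps}\quad\text{if }|s|\le1+\eps,\qquad y(s)=1+\eps-\frac{\eps(1+\eps)}{|s|}\quad\text{otherwise}.
\]
Then $-1/\eps\le y'\le-\eps s^{-2}$ and $y\le|s|/(1+\eps)$. Consider the Dyson series for \eqref{eq:lens} along the path $\tau(s)=s+zy(s)$, with $|z|\le\beta$ and $\Im z\ge0$. The path stays in the sector $|\arg(-\tau)|\le\beta$. Its imaginary part decreases, so the free propagators are contractions. As $\ph$ has bounded momentum, the value of the series at $s=-1$ is continuous on this half-disc and holomorphic inside. For real $z$ the path is a reparametrization, so the value is $\Psi(-1)$. The same then holds for all $z$, and we take $z=i\beta$. Along this path the generator is $-i\tau'=-i+\beta y'$ times the Hamiltonian.

(a) Let $0\le\phi\le1$ be smooth, with $|\nabla\phi|\le CM^{-6}$. We take $\phi=0$ within distance $M^6$ of the $0$-relevant sites, and $\phi=1$ at distance at least $2M^6$ from all of them. We claim that
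\begin{equation}\label{eq:off}
|V_0(\tau(s),X-Y)|\le e^{-2K}+\phi(X)^2+\phi(Y)^2\qquad\text{for }|s|\le1+\eps .
\end{equation}
Since $|V_0|\le1$, we may assume that $X$ and $Y$ are within $2M^6$ of sites $a$ and $b$. Irrelevant edges are negligible. By Lemma~\ref{lem:v}(ii), a relevant edge $e$ contributes only if $a=b$ or $e=\{a,b\}$. The argument of $f_{\kappa_\ell}$ then has modulus $O(M^{-14})$ or at least $1+\eps/2$, respectively. In both cases $|f_{\kappa_\ell}|\le e^{-\eps^2\omega/10}$ for small $\beta$, and \eqref{eq:off} follows.

Put $\Gamma=12e^{2K}$ and $s_0=-e^{2\Gamma}$. These numbers do not depend on $M$. We use the one-particle weight
\[
B(s)=\begin{cases}e^{\Gamma\phi(X+2(s_0-s)P)},&s\le s_0,\\ e^{\Gamma\phi(X)},&s_0\le s\le-1-\eps,\\ \mathcal J(s)\,e^{\Gamma y(s)\phi(X)},&-1-\eps\le s\le-1,\end{cases}\qquad \mathcal J(s)=e^{\beta(1-y(s))E(P)} .
\]
Let $\Phi(s)$ be $B(s)^{\otimes N}$ applied to the solution along the path. We have to bound $\|\Phi(-1)\|$. For large $M$,
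\[
\lim_{s\to-\infty}\|\Phi(s)\|=\big\|e^{\Gamma\phi}e^{(\beta(1+\eps)-is_0)P^2}\ph\big\|^N\le2^N .
\]
The one-particle part of the generator of $\Phi$ is $\mathcal L=B'B^{-1}+(-i+\beta y')BP^2B^{-1}$. It satisfies
\begin{equation}\label{eq:diss}
\Re\mathcal L\le-\tfrac12\eps\beta|y'|P^2-\Gamma\phi\,1_{\{|s|<1+\eps\}}+s^{-2}.
\end{equation}
For $s\le s_0$ this follows from $\mathcal L=-iP^2+\beta y'BP^2B^{-1}$ and $\Re BP^2B^{-1}\ge P^2-\Gamma^2\|\nabla\phi\|_\infty^2$. On $[s_0,-1]$, the form $BP^2B^{-1}-P^2$ is bounded by $o(1)(1+P^2)$, and $\|[\mathcal J^{\pm1},\phi]\|\to0$ as $M\to\infty$. On the last interval, $B'B^{-1}=|y'|(\beta E-\Gamma\mathcal J\phi\mathcal J^{-1})$. Since $E\le(1-\eps)P^2$, we obtain \eqref{eq:diss}.

The conjugated pair potential has norm at most $e^{2\Gamma}s^{-2}$ for $s\le s_0$, and at most $s^{-2}$ on the middle interval. Both bounds have integral at most $1$. On the last interval we use \eqref{eq:off}, the bounds $1\le\mathcal J\le e^K$ and the commutator estimate. They give
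\[
\big|\langle\mathcal J_i\mathcal J_j\Phi,V_0(X_i-X_j)\mathcal J_i^{-1}\mathcal J_j^{-1}\Phi\rangle\big|\le2\|\Phi\|^2+2e^{2K}\big(\|\phi_i\Phi\|^2+\|\phi_j\Phi\|^2\big).
\]
After multiplication by $|\tau'g_{ij}|\le2|g_{ij}|$ and summation, the last terms are absorbed by $-\Gamma\phi$ in \eqref{eq:diss}. Gronwall's inequality proves (a).

(b) Now $\Phi$ is symmetric. We show that there are $\delta_L\to0$ and $C_L<\infty$ with
\begin{equation}\label{eq:form}
\big|\langle\Phi,B_1B_2V[w_L](X_1-X_2)B_1^{-1}B_2^{-1}\Phi\rangle\big|\le s^{-2}\Big(\delta_L\langle\Phi,(1+P_1^2)\Phi\rangle+\frac{C_L}N\|\Phi\|^2\Big).
\end{equation}
Given this, choose $L_k^*$ so that $\sum_k\delta_{L_k}\le\eps^2\beta/2$. The kinetic term in \eqref{eq:form} is then absorbed by \eqref{eq:diss}, and the last term only produces the factor $C_v$.

In the proof of \eqref{eq:form}, constants may depend on $\beta,\omega,M$. The operators $B^*$ and $B^{-1}$ are bounded on $L^2$ and on the domain of $|P|$, uniformly in $s$. We have $V[w_L]=\tau^{-2}w_L(e^{i\theta}X/|\tau|)$ with $|\theta|\le\min(\beta,2\beta/|s|)$. For $|s|\ge\nu_L$, \eqref{eq:U} bounds this by $n^C\Omega^{-r}s^{-2}$, which suffices.

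Let $|s|\le\nu_L$ and $p_0=\Omega^{1-\eps}/|\tau|$. By a smooth Fourier cutoff, write $w_L(e^{i\theta}X/|\tau|)=w_<+w_>$, where $\hat w_<$ is supported in $|q|\le4p_0$ and $\hat w_>$ vanishes for $|q|\le3p_0$. The derivative of $\vartheta_e$ in the direction of $Q_e$ is $1/(\mathbf e\cdot x)$. Each integration by parts in this direction gains a factor $\Omega^{-\eps}$ in $w_<$, up to powers of $n$. With \eqref{eq:w} and \eqref{eq:U} we get, for large $L$,
\[
\|w_<\|_\infty\le\Omega^{-1},\qquad\|w_>\|_\infty\le n^C\Omega^{2-3\eps}.
\]
Let $\Pi=1_{\{|P|\le p_0\}}$, and insert $\Pi+\Pi^\perp$ for both particles on both sides of $w_>(X_1-X_2)$. For $\mathcal D=\Pi^\perp B^*$ and for $\mathcal D=\Pi^\perp B^{-1}$ we have
\[
\|\mathcal D_1\Phi\|^2\le\mathsf k:=Cp_0^{-2}\langle\Phi,(1+P_1^2)\Phi\rangle .
\]
Terms with a factor $\Pi^\perp$ on each side are thus at most $C\|w_>\|_\infty\mathsf k$. Since $\Pi_iw_>\Pi_i=0$, the only other terms have both factors $\Pi^\perp$ on the same side. Up to complex conjugation they are of the form
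\[
\langle\mathcal D_1\Phi,\mathcal D_2^*\mathcal Y_{12}\Phi\rangle=\frac1{N-1}\Big\langle\mathcal D_1\Phi,\sum_{j\ge2}\mathcal D_j^*\mathcal Y_{1j}\Phi\Big\rangle,\qquad\|\mathcal Y_{1j}\|\le C\|w_>\|_\infty,
\]
where $\mathcal Y_{1j}$ acts on particles $1$ and $j$. As in \cite{KP}, we expand the squared norm of the sum. For $j\ne l$,
\[
\langle\mathcal D_j^*\mathcal Y_{1j}\Phi,\mathcal D_l^*\mathcal Y_{1l}\Phi\rangle=\langle\mathcal Y_{1j}\mathcal D_l\Phi,\mathcal Y_{1l}\mathcal D_j\Phi\rangle .
\]
These terms are therefore at most $C\|w_>\|_\infty(\mathsf k+\|\Phi\|^2/N)$. Finally $\|w_>\|_\infty p_0^{-2}\le n^C\Omega^{-\eps}\to0$, which proves \eqref{eq:form}.
\end{proof}

The second step transfers Lemma~\ref{lem:cascade} to the many-body system. For integers $j_L\le N_L$, let $\Xi_L$ be the normalized symmetrization of $(e^{i\Delta}\chi)^{\otimes j_L}\otimes(e^{i\Delta}\ph)^{\otimes(N_L-j_L)}$. Let $H(v)$ denote the Hamiltonian \eqref{eq:H} with $N=N_L$, $g=1$ and a bounded, possibly complex potential $v$. In the original variables, put
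\begin{equation}
\cR_L(v)=\int_0^1\Big\langle\Xi_L,e^{-i(1-s)H(v)}\sum_{i<j}U_L^2(x_i-x_j)\,e^{-isH(v)}\ph^{\otimes N_L}\Big\rangle ds .
\end{equation}

\begin{lemma}\label{lem:response}
For every large $L$ one can choose $U_L$ and integers $(1-\eps)n\le j_L\le N_L\le2\sqrt\beta Kn$ such that
\[
\max_{g\in\mathbb C,\,|g|\le1}|\cR_L(gv_0)|\ge e^{-\eps Kn}.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ solve \eqref{eq:lens} for $m$ particles, with $v=v_0$ and all $g_{ij}=\hbar\in\mathbb C$. Put
\[
F_m(\zeta,\hbar)=\langle\bar\xi^{\,\otimes m},e^{-iH_0}\Psi(-1)\rangle .
\]
Let $R_m$ be $i$ times the derivative of $F_m$ when $\hbar v_0$ is varied in the direction $\Theta_L^2$. Each Dyson term defines a multigraph on the particles. Denote the sums over connected graphs by $F_m^c$ and $R_m^c$. As formal power series,
\begin{equation}\label{eq:conn}
\mathcal F:=\sum_{m\ge0}\frac{\fz^m}{m!}F_m=\exp\sum_{m\ge1}\frac{\fz^m}{m!}F_m^c,\qquad\sum_m\frac{\fz^m}{m!}R_m^c=\mathcal F^{-1}\sum_m\frac{\fz^m}{m!}R_m .
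\end{equation}

The lowest power of $\hbar$ in $R_m^c$ is $\hbar^{m-2}$, and it comes from trees. Writing square brackets for Taylor coefficients, we have
\begin{equation}\label{eq:tree}
\sum_m\frac{\fz^m}{m!}[\hbar^{m-2}]R_m^c=\cT_L(\fz,\zeta).
\end{equation}
To check this, write each potential as a Fourier integral. An edge then inserts $e^{\pm iq\cdot(X+2\tau P)}$ on its two particles, and each term factorizes into time-ordered one-particle amplitudes. Let $\hat\rho(\tau,q)$ be the exponential generating function of rooted trees with an extra insertion $e^{-iq\cdot(X+2\tau P)}$ at the root. Summing over the branches at the root produces the time-ordered exponential of $-iV_0*\rho$. Hence $\rho$ is the power series solution of \eqref{eq:fb}. Cutting a tree at the edge $\Theta_L^2$ gives an unordered pair of rooted trees, which is \eqref{eq:T}.

Next we bound $\mathcal F^{-1}=\sum_m\tilde F_m\fz^m/m!$. Let $|\zeta|\le e^{K/2}$, so that $\|e^{-\beta E}\bar\xi\|\le C$. By Lemma~\ref{lem:upper}(a), $|F_m|\le C^m$ for all couplings $g_{ij}$ with row sums at most $3$. The forest formula \cite{AR,BK} states that
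\[
F_m^c=\hbar^{m-1}\sum_{\text{trees }\mathfrak T}\int_{[0,1]^{\mathfrak T}}\Big(\prod_{ij\in\mathfrak T}\partial_{g_{ij}}\Big)F_m\Big|_{g_{ij}=\hbar x_{ij}}\,d\mathbf t ,
\]
where $x_{ij}$ is the minimum of the variables $\mathbf t$ along the path from $i$ to $j$ in $\mathfrak T$.

Let $|\hbar|\le1/m$. Root $\mathfrak T$, and apply Cauchy's estimate with radius $1/\deg i$ on each edge from $i$ to a child. The row sums stay below $3$, so the integrand is at most $C^m\prod_i(\deg i)^{\deg i}$. There are $(m-2)!/\prod_i(\deg i-1)!$ trees with given degrees. Therefore $|F_m^c|\le C^mm!\,|\hbar|^{m-1}$.

Put $\bar N=\lceil\sqrt\beta Kn\rceil$, and let $m\le\bar N$ and $|\hbar|=1/\bar N$. On a circle $|\fz|=c\bar N$ we have $\sum_{l\le\bar N}|\fz^lF_l^c|/l!\le\bar N$. Cauchy's estimate in $\fz$ gives $|\tilde F_m|\le C^{\bar N}$, and Cauchy's estimate in $\zeta$ then gives
\begin{equation}\label{eq:inv}
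|[\zeta^j]\tilde F_m|\le C^{\bar N}e^{-jK/2}.
\end{equation}
The Dyson series also gives $|[\zeta^j]R_m|\le C^{\bar N}$.

Suppose now that
\begin{equation}\label{eq:contra}
|[\zeta^j]R_m|\le e^{-\eps Kn/2}\qquad\text{for all }(1-\eps)n\le j\le m\le\bar N\text{ and }|\hbar|=1/\bar N .
\end{equation}
By \eqref{eq:conn} and \eqref{eq:inv}, we then have $|[\zeta^j]R_m^c|\le C^{\bar N}e^{-\eps Kn/4}$ for $j\ge(1-\eps/2)n$. Since $\bar N^m/m!\le e^{\bar N}$, Cauchy's estimate in $\hbar$ and \eqref{eq:tree} give a bound of the same form for $[\fz^m\zeta^j]\cT_L$. The terms of $\cT_L(1,\zeta)$ with $m>\bar N$ sum to $O(3^{-\bar N})$. For small $\beta$ we conclude that
\[
\cT_L(1,\zeta)=\mathsf p(\zeta)+O(e^{-\bar N})\qquad(|\zeta|\le1),
\]
with a polynomial $\mathsf p$ of degree at most $(1-\eps/2)n$. Use the upper bound of Lemma~\ref{lem:cascade} on the circle of radius $\varrho=e^{-\sqrt\beta K}$, and note that $e^{-\bar N}\le\varrho^n$. This gives
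\[
|\mathsf p(1)|\le\varrho^{-\deg\mathsf p}\max_{|\zeta|=\varrho}|\mathsf p|\le C\varrho^{\eps n/2}=Ce^{-\eps\sqrt\beta Kn/2}.
\]
For small $\beta$ and large $L$ this contradicts $|\cT_L(1,1)|\ge e^{-C\beta Kn}$.

So \eqref{eq:contra} fails for some $j=j_L$, $m=N_L$ and $\hbar$. Put $g=m\hbar$. We have
\[
\Theta_L^2=(1-i)(\Re\Theta_L)^2-(1+i)(\Im\Theta_L)^2+i(\Re\Theta_L+\Im\Theta_L)^2 .
\]
Hence $[\zeta^j]R_m$ is a linear combination of the three possible values of $\cR_L(gv_0)$, with coefficients at most $C^{\bar N}$. One of these values is at least $e^{-\eps Kn}$ in modulus.
\end{proof}

The third step shows that $w_L$ produces the response $\cR_L$ at second order. Put $\cA_L(v)=\langle\Xi_L,e^{-iH(v)}\ph^{\otimes N_L}\rangle$.

\begin{lemma}\label{lem:second}
Let $v$ be a real even Schwartz function. Uniformly in $g,\eta\in[0,1]$,
\[
\cA_L\big(g(v+\eta w_L)\big)=\cA_L(gv)+\frac{ig^2\eta^2}{4N_L^2}\,\Omega^{-2r-2}\,\cR_L(gv)+O\big(n^C\Omega^{-2r-4}\big),
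\]
with constants that may depend on everything except $L$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ includes powers of $n$. Write $N=N_L$, $H=H(gv)$, $\vartheta=\vartheta_e$ and $\eta'=g\eta\Omega^{-r}$. The perturbed Hamiltonian is $H'=H+\eta'\cW$, with
\[
\cW=\frac1N\sum_{i<j}\big(U_L|\nabla\vartheta|\cos\Omega\vartheta\big)(x_i-x_j).
\]
Let $\psi_s=e^{-isH}\ph^{\otimes N}$, $\psi_s'=e^{-isH'}\ph^{\otimes N}$ and $\Xi_s=e^{i(1-s)H}\Xi_L$. Powers of $H$ are conserved, so each Sobolev norm of $\psi_s$ and $\Xi_s$ is $O(1)$.

Call an operator \emph{oscillatory of order $d$} if it is a sum, over pairs $i<j$ and both signs, of terms $\Omega^{-d}e^{\pm i\Omega\vartheta(x_i-x_j)}\mathcal D$. Here $\mathcal D$ is a differential operator of bounded order. Its coefficients vanish unless $x=x_i-x_j$ lies in the support of $\cC_e$, and they obey the bounds \eqref{eq:U} with $\theta=0$. On this cone $|\nabla\vartheta|\asymp1/|x|$. By integration by parts, the matrix elements of such an operator between $\Xi_s$ and $\psi_s$ are $O(\Omega^{-m})$ for every $m$.

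To leading order, a commutator with $H$ multiplies each term by $2\Omega^2|\nabla\vartheta|^2$. Thus, if
\[
\cS_2=\frac1N\sum_{i<j}\Big(\frac{U_L\cos\Omega\vartheta}{2\Omega^2|\nabla\vartheta|}\Big)(x_i-x_j),
\]
then $[H,\cS_2]-\cW$ has order $1$. Dividing once more, we find $\cS_3$ of order $3$ such that $\mathcal E=[H,\cS]-\cW$ has order $2$, where $\cS=\cS_2+\cS_3$. Now
\[
(i\partial_s-H')(1-\eta'\cS)\psi_s=(\eta'\mathcal E+\eta'^2\cW\cS)\psi_s=O(\eta'\Omega^{-2}),
\]
and so $\|\psi_s'-\psi_s\|=O(\eta'\Omega^{-2})$. The same identity for $\Xi_s$ gives
\[
\Big[\langle(1-\eta'\cS)\Xi_s,\psi_s'\rangle\Big]_{s=0}^{s=1}=i\int_0^1\langle(\eta'\mathcal E+\eta'^2\cW\cS)\Xi_s,\psi_s'\rangle\,ds .
\]
In the terms containing $\cS$ or $\mathcal E$, we replace $\psi_s'$ by $\psi_s$ at the cost $O(\eta'^2\Omega^{-4})$. After this, every term with an oscillating factor is $O(\Omega^{-m})$ for all $m$. For products belonging to two different pairs, one integrates by parts in a variable that occurs in only one of them. The only term without oscillation is $(4N^2\Omega^2)^{-1}\sum_{i<j}U_L^2(x_i-x_j)$ from $\cW\cS_2$. There is none in $\cW\cS_3$, because $\cS_3$ oscillates as $\sin\Omega\vartheta$ and $\cW$ as $\cos\Omega\vartheta$.
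\end{proof}

To pass from complex to real parameters we use a standard consequence of the Remez inequality.

\begin{lemma}\label{lem:remez}
For $0<\epsilon'<1$ there is $R(\epsilon')$ with the following property. Let $\mathsf A\ge R(\epsilon')$, and let $F$ be holomorphic with $|F|\le e^{\mathsf A}$ on $|z|\le R(\epsilon')$. If $\mathsf m=\max_{|z|\le1}|F|\ge e^{-\mathsf A}$, then $|F|\ge e^{-\epsilon'\mathsf A}\mathsf m$ on $[0,1]$ outside a set of measure at most $\epsilon'$.
\end{lemma}

\begin{proof}
The Taylor polynomial $\mathsf p$ of degree $d=\lceil4\mathsf A/\log R\rceil$ approximates $F$ within $e^{-3\mathsf A}$ on the unit disc. The inequalities of Remez and Bernstein \cite{BE} give $\max_{|z|\le1}|\mathsf p|\le(C/\epsilon')^d\sup_{\mathcal B}|\mathsf p|$ for every $\mathcal B\subset[0,1]$ of measure at least $\epsilon'$. For large $R$ the prefactor is at most $e^{\epsilon'\mathsf A/2}$. Apply this to the set where $|F|<e^{-\epsilon'\mathsf A}\mathsf m$.
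\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\lambda=2(1-2\eps)K$ and $\cN=\sum_jO_*^{(j)}$. Write
\[
\mathcal M_N(gv)=\|e^{\lambda\cN/2}\psi_{N,1}\|
\]
for the evolution with potential $gv$. We construct potentials $v_k=v_{k-1}+\eta_kw_{L_k}$, with $\eta_k\in[1/4,1]$ and rapidly increasing $L_k\ge L_k^*$, keeping $\|v_k\|_\infty\le2\|v_0\|_\infty=o(1)$. Lemma~\ref{lem:upper}(b) gives
\begin{equation}\label{eq:low}
\mathcal M_N(gv_k)\le C_{v_k}C_0^N\qquad(0\le g\le1),
\end{equation}
with $C_0$ independent of $k$ and $\beta$. We maintain the property that
\begin{equation}\label{eq:keep}
\max_{|g|\le1}|\cR_L(gv_k)|\ge e^{-(2-2^{-k})\eps Kn}\qquad\text{for infinitely many }L .
\end{equation}
For $k=0$ this is Lemma~\ref{lem:response}. Note that for large $L$ we have $|\cR_L(v)|\le4N_L^2e^{N_L}\le e^{Kn}$ whenever $\|v\|_\infty\le1$. Lemma~\ref{lem:remez} will be applied with $\mathsf A=Kn$.

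Suppose that $v_{k-1}$ has been constructed. Choose a large $L_k$ among the levels for which \eqref{eq:keep} holds for $v_{k-1}$, so large that $R(2^{-k}\eps)\|w_{L_k}\|_\infty\le1/2$. For each larger such level $L$, take a maximizing $g$ and apply Lemma~\ref{lem:remez} to $\eta\mapsto\cR_L(g(v_{k-1}+\eta w_{L_k}))$. This gives the inequality in \eqref{eq:keep} for $v_{k-1}+\eta w_{L_k}$, on a set of $\eta\in[1/4,1]$ of measure at least $1/2$. Some $\eta_k$ lies in infinitely many of these sets. With this choice \eqref{eq:keep} holds for $v_k$.

Now let $L=L_k$. Since $\|v_{k-1}\|_\infty=o(1)$, we can apply Lemma~\ref{lem:remez} to $g\mapsto\cR_L(gv_{k-1})$ with $\epsilon'=\min(\eps,\delta/2)$. We obtain a set $G_k\subset[\delta/2,1]$ of measure at least $1-\delta$ on which
\[
|\cR_L(gv_{k-1})|\ge e^{-3\eps Kn}.
\]
On the other hand $\cN\Xi_L=j_L\Xi_L$, with $j_L\ge(1-\eps)n$ and $N_L\le2\sqrt\beta Kn$. For small $\beta$ and large $L_k$, \eqref{eq:low} therefore implies
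\[
|\cA_L(gv_{k-1})|\le C_{v_{k-1}}C_0^{N_L}e^{-\lambda j_L/2}\le e^{-(1-4\eps)Kn}.
\]
By \eqref{eq:Omega}, the second term in Lemma~\ref{lem:second} dominates the other two for $g\in G_k$. Thus $|\cA_L(gv_k)|\ge e^{-(1-6\eps)Kn}$ if $L_k$ is large enough, whatever the value of $\eta_k$. It follows that
\begin{equation}\label{eq:high}
\mathcal M_{N_L}(gv_k)\ge e^{\lambda j_L/2}|\cA_L(gv_k)|\ge e^{3\eps Kn}\ge e^{\eps N_L/\sqrt\beta}\qquad(g\in G_k).
\end{equation}
Finally, by \eqref{eq:low} we can choose $N_k'>N_{L_k}$ with
\begin{equation}\label{eq:low2}
\mathcal M_{N_k'}(gv_k)\le(2C_0)^{N_k'}\qquad(0\le g\le1).
\end{equation}

We take the later levels so large that $v=\lim_kv_k$ satisfies $N_k'e^{\lambda N_k'/2}\|v-v_k\|_\infty\le1$ for all $k$. By the remarks after \eqref{eq:U}, we can also arrange that $v$ has the smoothness and decay stated in Theorem~\ref{thm:1}. By Duhamel's formula, replacing $v_k$ by $v$ changes the left sides of \eqref{eq:high} and \eqref{eq:low2} by at most $1$.

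Let $G$ be the set of $g$ that belong to infinitely many $G_k$. Its measure is at least $1-\delta$. For $g\in G$ and $O=O_*$ we obtain
\[
\limsup_{N\to\infty}\Lambda_{N,1}(\lambda)-\liminf_{N\to\infty}\Lambda_{N,1}(\lambda)\ge\frac{2\eps}{\sqrt\beta}-2\log(2C_0)\ge4
\]
if $\beta$ is small. If $\|O-O_*\|\le\delta'$ with $\delta'$ small, then $e^{-1}e^{\lambda O_*}\le e^{\lambda O}\le e\,e^{\lambda O_*}$. These inequalities pass to tensor powers, so the difference of the two limits decreases by at most $2$.
\end{proof}

\end{document}
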